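\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prb}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\tn}{\tilde N}
\newcommand{\tm}{\tilde M}
\newcommand{\tf}{\tilde f}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[The homotopy Dirichlet problem for $p$-harmonic maps]{A direct solution of the homotopy Dirichlet problem for $p$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

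\begin{abstract}
Pigola and Veronelli solved the relative homotopy Dirichlet problem for $p$-harmonic maps into a compact manifold whose universal covering carries a strictly convex exhaustion function. Their proof rests on White's homotopy theory of Sobolev maps and on the partial regularity theory of Hardt and Lin. We give a proof that needs neither. The energy is minimized among equivariant maps, and the minimizer is shown to be continuous by comparison with explicit competitors. The main point is that a map of a sphere always has an extension to the ball which is cheaper than the cone over it. This is proved by a short induction on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(M,g)$ and $(N,h)$ be connected Riemannian manifolds of dimensions $m$ and $n$, and let $p\geq2$. Up to the customary factor $1/p$, the $p$-energy of a map $u$ on a domain $\Omega$ is
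\[
E(u,\Omega)=\int_\Omega|du|^p,
\]
where $|du|$ is the Hilbert--Schmidt norm. We write $E(u)$ when $\Omega$ is the whole source. A $C^1$ map is $p$-harmonic if it is critical for compactly supported variations. If $N\subset\rr^l$ is isometrically embedded with second fundamental form $\mathcal A$, this means that
\begin{equation}\label{weak}
\int_M|du|^{p-2}\{du\cdot d\varphi+\mathcal A(du,du)\cdot\varphi\}=0
\end{equation}
for every Lipschitz $\varphi:M\to\rr^l$ with compact support in $\inte M$. By a strictly convex exhaustion function we mean a smooth function with positive definite Hessian and compact sublevel sets. An example is the squared distance from a point in a Cartan--Hadamard manifold.

\begin{prb}\label{problem}
Suppose that $M$ is compact with smooth boundary $\partial M\neq\emptyset$, and let $f\in C^0(M,N)$. Find a $p$-harmonic map $u\in C^{1,\alpha}(\inte M,N)\cap C^0(M,N)$ homotopic to $f$ relative to $\partial M$, and decide whether it is unique.
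\end{prb}

For $p=2$ and non-positively curved targets, the answer goes back to R.~Hamilton \cite{Ha} and to R.~Schoen and S.T.~Yau \cite{SY}, who used the heat flow. For general $p$, S.W.~Wei \cite{We} solved the Dirichlet problem in the free homotopy class of $f$. The relative problem was settled by S.~Pigola and G.~Veronelli \cite{PV} in the following form.

\begin{thm}\label{main}
Let $M$ be compact with smooth boundary $\partial M\neq\emptyset$. Let $N$ be compact without boundary, and assume that its universal covering carries a strictly convex exhaustion function. Let $p\geq2$, and let $f\in C^0(M,N)$ be Lipschitz on $\partial M$. Then Problem \ref{problem} has a solution whose $p$-energy is least among all $W^{1,p}$ maps in the homotopy class of $f$ relative to $\partial M$. If $N$ has non-positive sectional curvature, there is no other solution.
\end{thm}

The proof in \cite{PV} minimizes in one of the homotopy types of Sobolev maps constructed by B.~White \cite{Wh}, and checks that local modifications preserve this type. It then applies the theory of R.~Hardt and F.-H.~Lin \cite{HL}, which extends that of Schoen and K.~Uhlenbeck \cite{SU}. This theory comprises small energy regularity, compactness of minimizers, tangent maps, dimension reduction, and a separate blow-up analysis at the boundary. Tangent maps are excluded by a Liouville theorem \cite{WY}, and uniqueness is quoted from \cite{We}.

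The proof below uses none of these results. Working with equivariant maps into the universal covering $\tn$ takes care of the topology. As for regularity, the cone over a map $\phi:\sss^{k-1}\to\tn$ has energy $E(\phi)/(k-p)$ when $k>p$. We show that some other extension of $\phi$ to the ball has energy at most
\[
\frac{E(\phi)}{k-p+\sigma},
\]
where $\sigma>0$ depends on $\phi$ only through a bound for $E(\phi)$. Such a \emph{filling inequality} gives Morrey's growth condition for minimizers. When the image of $\phi$ has controlled diameter, the inequality is obtained by sliding the cone down the gradient of a convex function. To reach this situation we take the best extension of $\phi$ that is a cone near the origin. Its cross-section is H\"older continuous by the filling inequality in one dimension less. Beyond textbook facts on Sobolev spaces, the only analytic input is Uhlenbeck's estimate \cite{Uh} for the Euclidean $p$-Laplace system, and it serves only to pass from $C^{0,\alpha}$ to $C^{1,\alpha}$.

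Several ingredients are borrowed. Minimization among equivariant maps is classical; see \cite{GS,KS}, and \cite{So} for the use of lifts with the $p$-energy. Improving on the cone is the idea of Reifenberg's epiperimetric inequality \cite{Re} and of Almgren's H\"older estimate for multivalued functions, see \cite{DS}. The closest direct argument for $p$-harmonic maps that we know is due to C.-Y.~Guo and C.-L.~Xiang \cite{GX}. Following \cite{GS}, they obtain interior Morrey decay for bounded stationary maps into Cartan--Hadamard manifolds. Here the lifted minimizer is not known to be bounded, and nothing is assumed about curvature or about the growth of the convex function. The induction removes this obstacle, and we have not found it in the literature. It takes the place of Federer's dimension reduction, and its auxiliary minimizer is in the spirit of the selection principle of \cite{CL}. Moving the vertex of a cone is a device from \cite[Section 5]{HL}. The freezing of coefficients in Step 5 and the convexity argument in Section \ref{sec_unique} are standard, see \cite{FH,HL} and \cite{SY,We} respectively.

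\section{Existence of solutions}

The first three subsections concern only maps of Euclidean balls and spheres into $\tn$. The existence part of Theorem \ref{main} is deduced in Subsection \ref{sub_proof}.

\subsection{Sobolev maps into the universal covering}

Let $\rho$ be the strictly convex exhaustion function on $\tn$. Its only critical point is a non-degenerate minimum, so $\tn$ is diffeomorphic to $\rr^n$. Fix a proper isometric embedding $\tn\subset\rr^q$ \cite{Mu}. For a compact connected Lipschitz domain $\Omega$, let $W^{1,p}(\Omega,\tn)$ consist of the maps in $W^{1,p}(\Omega,\rr^q)$ with values in $\tn$ almost everywhere. We use the following standard facts.

\begin{enumerate}
\item[(a)] A sequence with bounded energy and with fixed trace on an open part of $\partial\Omega$ subconverges, weakly and almost everywhere, to a map into $\tn$. Traces pass to the limit and the energy is lower semicontinuous.
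\item[(b)] A Sobolev map $v$ is absolutely continuous, as a curve in $\tn$, along almost every coordinate line. Hence deck transformations preserve $W^{1,p}(\Omega,\tn)$ and the energy, and a bounded map is Sobolev if and only if it is so in the global chart $\tn\approx\rr^n$. Also, $\dist(v,y)\in W^{1,p}$ for $y\in\tn$, with gradient bounded by $|dv|$. Applying the scalar theorems to these functions, we get the Sobolev embedding for $p>k=\dim\Omega$ and Morrey's theorem, both for the intrinsic distance of $\tn$. Morrey's theorem says that if $v$ has energy at most $\lambda^pr^{k-p+\sigma}$ on all small balls of radius $r$, then $v$ is H\"older continuous with exponent $\sigma/p$ and constant $C\lambda$.
\item[(c)] For almost every $r$, a Sobolev map on a ball or half-ball restricts to a Sobolev map on the sphere or hemisphere of radius $r$, compatibly with traces. Maps with matching traces can be glued.
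\end{enumerate}

We write $B_r^+=\{x\in\rr^k:|x|<r,\ x_k>0\}$, and denote by $S_r^+$ and $D_r$ the curved and the flat part of its boundary. The letter $C$ stands for constants that may change from line to line.

\subsection{Two comparison maps}

For $\phi\in W^{1,p}(\sss^{k-1},\tn)$, let $\Fill(\phi)$ be the least energy of a Sobolev map of the unit ball into $\tn$ with trace $\phi$. The first construction is the only place where the convexity of $\rho$ enters an estimate.

\begin{lemma}\label{lem_flow}
Let $k\geq p$ and $A,\Lambda>0$. There is a constant $C$ with the following property. Suppose that $\lambda\geq0$, $\lambda^p\leq\Lambda$, and that $\psi\in W^{1,p}(\sss^{k-1},\tn)$ is continuous with
\[
E(\psi)\leq A\lambda^p,\qquad \diam\psi(\sss^{k-1})\leq A\lambda .
\]
Then, for every $s\in(0,1]$,
\[
(k-p+s)\Fill(\psi)\leq E(\psi)+Cs^2\lambda^p.
\]
\end{lemma}

\begin{proof}
We first find a function $\chi$, with a compact sublevel set $K$ containing the image of $\psi$, such that
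\[
\Hess\chi\geq h\ \text{ on }K,\qquad |\nabla\chi|\leq C\lambda\ \text{ on the image of }\psi.
\]
Since $N$ is compact, there is $\delta>0$ such that, for every $y\in\tn$, the function $\dist^2(\cdot,y)$ is smooth with Hessian at least $h$ on the closed ball of radius $\delta$ about $y$. If $A\lambda\leq\delta$, take this function and this ball, with $y$ in the image of $\psi$. If $A\lambda>\delta$, apply a deck transformation to move the image into a sublevel set $K$ of $\rho$ that depends only on $A$ and $\Lambda$. Let $\chi$ be a fixed large multiple of $\rho$. Then $|\nabla\chi|\leq C\leq CA\lambda/\delta$ on $K$.

The flow $\Phi_t$ of $-\nabla\chi$ maps $K$ into itself for $t\geq0$. For a tangent vector $\xi$ at a point of $K$,
\[
\frac{d}{dt}|d\Phi_t\xi|^2=-2\Hess\chi(d\Phi_t\xi,d\Phi_t\xi),
\]
so $|d\Phi_t\xi|\leq e^{-t}|\xi|$. This applies in particular to $\xi=\nabla\chi$, which is invariant under the flow. In polar coordinates set
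\[
v(r\theta)=\Phi_{t(r)}(\psi(\theta)),\qquad t(r)=\frac sp\log\frac1r .
\]
This is a bounded extension of $\psi$, and
\[
|dv|^p\leq r^{s-p}\big(|d\psi|^2+Cs^2\lambda^2\big)^{p/2}
\leq r^{s-p}\big\{|d\psi|^p+Cs^2(|d\psi|^p+\lambda^p)\big\}.
\]
Integration over the unit ball gives the claim.
\end{proof}

The second construction is the cone over the boundary of a half-ball, with vertex slightly above the center.

\begin{lemma}\label{lem_cone}
Let $k>p$ and $0<a\leq1/2$. Every $\phi\in W^{1,p}(\partial B_r^+,\tn)$ has an extension $v$ to $B_r^+\subset\rr^k$ such that
\[
(k-p)E(v,B_r^+)\leq\int_{S_r^+}\big\{(1+Ca^2)r-ax_k\big\}|d\phi|^p+Ca^{1-p}\,r\,E(\phi,D_r),
\]
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Put $z=ae_k$ and $v(z+t(x-z))=\phi(x)$ for $x\in\partial B_1^+$ and $0<t\leq1$. Write $x-z=\ell\,\mathbf n+w$, where $\mathbf n$ is the outer unit normal at $x$ and $w$ is tangential. The volume element is $t^{k-1}\ell\,dt\,dx$. Since $dv$ annihilates $x-z$,
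\[
|dv|^2\leq t^{-2}\big(1+|w|^2/\ell^2\big)|d\phi|^2.
\]
On $S_1^+$ we have $\ell=1-ax_k$ and $|w|\leq a$. On $D_1$ we have $\ell=a$ and $|w|\leq1$. Now integrate.
\end{proof}

\subsection{The filling inequality}

Energy decay will always be obtained from the next lemma.

\begin{lemma}\label{lem_ode}
Let $\beta\geq0$, $C_0\geq1$, $R\leq1$, and let $F\geq0$ be non-decreasing and absolutely continuous on $(0,R]$.
\begin{enumerate}
\item[(i)] If $\kappa\geq0$ and $\kappa F\leq(1+C_0r)rF'$ almost everywhere, then
\[
F(r)\leq(1+C_0)^\kappa(r/R)^\kappa F(R).
\]
\item[(ii)] Let $\sigma:[0,\infty)\to(0,1/2]$ be non-increasing. If $F(R)\leq\Lambda R^\beta$ and
\begin{equation}\label{ode}
\big\{\beta+\sigma(C_0r^{1-\beta}F')\big\}F\leq(1+C_0r)rF'
\end{equation}
almost everywhere, then {\rm(i)} applies with $\kappa=\beta+\sigma_0$. Here $\sigma_0\in(0,1/2]$ depends only on $\beta$, $C_0$, $\Lambda$ and the function $\sigma$.
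\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the function $r^{-\kappa}(1+C_0r)^\kappa F$ is non-decreasing. In (ii), part (i) with $\kappa=\beta$ gives $F\leq\Lambda_1r^\beta$, where $\Lambda_1=(1+C_0)^\beta\Lambda$. At each radius, either $rF'\geq(\beta+1)F$ or $r^{1-\beta}F'\leq(\beta+1)\Lambda_1$. In both cases the hypothesis of (i) holds with $\kappa=\beta+\sigma(C_0(\beta+1)\Lambda_1)$.
\end{proof}

\begin{proposition}\label{prop_fill}
For every integer $k\geq p$ there is a non-increasing function $\sigma:[0,\infty)\to(0,1/2]$ such that
\[
\big\{k-p+\sigma(E(\phi))\big\}\Fill(\phi)\leq E(\phi)\qquad\text{for all }\phi\in W^{1,p}(\sss^{k-1},\tn).
\]
\end{proposition}

\begin{proof}
It suffices to find, for each $\Lambda$, a positive value of $\sigma$ that works whenever $\lambda^p:=E(\phi)\leq\Lambda$. Indeed, the largest such value in $(0,1/2]$ is then a non-increasing function of $\Lambda$. We argue by induction on $k$.

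If $k-1<p\leq k$, the Sobolev embedding shows that $\phi$ is continuous and that its image has diameter at most $C\lambda$. Lemma \ref{lem_flow} gives $(k-p+s)\Fill(\phi)\leq(1+Cs^2)E(\phi)$, and we take $s$ small.

Now assume the statement for some $k\geq p$, with the function $\sigma$. Put $\beta=k-p$ and $\nu=\beta+1$. Let $\phi\in W^{1,p}(\sss^k,\tn)$ satisfy $\lambda^p=E(\phi)\leq\Lambda$, and let $s\in(0,1]$. \emph{All constants below are independent of $s$ and $\phi$.} On the shell $\mathcal R=\{1\leq|x|\leq2\}\subset\rr^{k+1}$, minimize
\[
G(v)=E(v,\mathcal R)+c\,E(\psi),\qquad c=\frac1{\nu+s},
\]
among the maps $v\in W^{1,p}(\mathcal R,\tn)$ whose outer trace is $\phi(x/2)$ and whose inner trace $\psi$ belongs to $W^{1,p}(\sss^k,\tn)$. A minimizer $v$ exists by the direct method. Comparison with $\phi(x/|x|)$ gives
\begin{equation}\label{G}
G(v)\leq\Big(\frac{2^\nu-1}{\nu}+\frac1{\nu+s}\Big)\lambda^p .
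\end{equation}
We claim that $\psi$ is continuous and that
\begin{equation}\label{diam}
\diam\psi(\sss^k)\leq C\lambda .
\end{equation}

Fix $x_0\in\sss^k$ and use the chart $(x',x_{k+1})\mapsto(1+x_{k+1})\exp_{x_0}x'$ on $B_{1/2}^+\subset\rr^{k+1}$, where $\exp$ is the exponential map of $\sss^k$. On $B_r^+$ and $D_r$, energies computed with the Euclidean metric of the chart agree with the true ones up to a factor $1+Cr$. Using the former, set
\[
F(r)=E(v,B_r^+)+c\,E(\psi,D_r).
\]
For almost every $r$ we have $F'(r)\geq E(v,S_r^+)+c\,E(\psi,\partial D_r)$. The disc $D_r$ has dimension $k$. So the inductive hypothesis, after scaling, provides a map $\hat\psi$ on $D_r$ that agrees with $\psi$ on $\partial D_r$ and satisfies
\[
E(\hat\psi,D_r)\leq\frac{r\,E(\psi,\partial D_r)}{\beta+\sigma_r},\qquad
\sigma_r:=\sigma\big((\nu+1)r^{1-\beta}F'(r)\big).
\]
Apply Lemma \ref{lem_cone} in dimension $k+1$ to the map equal to $v$ on $S_r^+$ and to $\hat\psi$ on $D_r$. In doing so, fix $a$ so small that $(1+Ca^2)/(\beta+1)\leq1/(\beta+1/2)$. Since $\sigma_r\leq1/2$, the extension $\hat v$ satisfies
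\[
E(\hat v,B_r^+)\leq\frac{r\,E(v,S_r^+)}{\beta+\sigma_r}+Cr\,E(\hat\psi,D_r).
\]
Replacing $v$ by $\hat v$ in $B_r^+$ produces a competitor for $G$. Therefore
\[
F(r)\leq(1+Cr)\big\{E(\hat v,B_r^+)+c\,E(\hat\psi,D_r)\big\}\leq(1+Cr)\frac{rF'(r)}{\beta+\sigma_r},
\]
which implies \eqref{ode}. By \eqref{G}, $F(1/2)\leq C\lambda^p\leq C\Lambda$. Lemma \ref{lem_ode} now yields $E(\psi,D_r)\leq C\lambda^pr^{k-p+\sigma_0}$, uniformly in $x_0$, and \eqref{diam} follows from Morrey's theorem.

By \eqref{G} and \eqref{diam}, Lemma \ref{lem_flow} applies to $\psi$ in dimension $k+1$ and gives $\Fill(\psi)\leq c\,E(\psi)+Cs^2\lambda^p$. Gluing a filling of $\psi$ to $v$ and rescaling the ball of radius $2$, we obtain
\[
2^\nu\Fill(\phi)\leq G(v)+Cs^2\lambda^p\leq\Big(\frac{2^\nu}{\nu}-\frac{s}{\nu(\nu+1)}+Cs^2\Big)\lambda^p .
\]
For a small $s$ depending on $\Lambda$, the last bracket is a constant smaller than $2^\nu/\nu$. As $\nu=k+1-p$, this completes the induction.
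\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sub_proof}

We prove existence in five steps. Uniqueness is treated in Section \ref{sec_unique}.

\medskip
\textbf{Step 1. An equivariant minimizer.}
Embed $N$ isometrically in $\rr^l$ and extend $f|_{\partial M}$ to a Lipschitz map $f_0:M\to\rr^l$. Since $f-f_0$ vanishes on $\partial M$, it is a uniform limit of smooth maps with compact support in $\inte M$. Thus $f$ is a uniform limit of Lipschitz maps into $\rr^l$ with the same boundary values. Projecting onto $N$ the linear homotopy between $f$ and a close approximation, we may assume that $f$ is Lipschitz on $M$.

Lift $f$ to a map $\tf:\tm\to\tn$ between the universal coverings. Then $\tf\circ\gamma=f_\sharp(\gamma)\circ\tf$ for the deck transformations $\gamma$ of $\tm$, where $f_\sharp$ is a homomorphism into the deck group of $\tn$. Let
\[
\mathcal H=\big\{u\in W^{1,p}_{loc}(\tm,\tn):\ u\circ\gamma=f_\sharp(\gamma)\circ u\ \text{ for all }\gamma,\quad u=\tf\text{ on }\partial\tm\big\}.
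\]
For $u\in\mathcal H$ the function $|du|$ descends to $M$, and we put $E(u)=\int_M|du|^p$. By lifting homotopies, every $W^{1,p}$ map homotopic to $f$ relative to $\partial M$ lifts to an element of $\mathcal H$ with the same energy. For discontinuous competitors, see Remark \ref{rem_white}.

Apply the direct method on an exhaustion of $\tm$ by compact connected domains that meet $\partial\tm$ in sets with non-empty interior. Equivariance is preserved under convergence almost everywhere, so $E$ has a minimizer $u\in\mathcal H$. A small ball or half-ball of $\tm$ is disjoint from its translates, and a modification of $u$ there can be repeated equivariantly. Hence $u$ minimizes the energy on each such set, among all maps into $\tn$ with the same trace.

Steps 2--4 show that $u$ is H\"older continuous up to the boundary. If $p>m$ this is the Sobolev embedding, so in these steps we assume $\beta:=m-p\geq0$. We fix a small $r_0\leq1/2$ and work in normal coordinates at interior points, and in boundary normal coordinates at boundary points. At scale $r\leq r_0$, Euclidean energies in these charts agree with the true ones up to a factor $1+Cr$. We denote the metric balls of $\tm$ by $\mathcal B_r(x)$, and put $R_x=\min\{r_0,\dist(x,\partial\tm)\}$.

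\medskip
\textbf{Step 2. The interior estimate.}
Let $x$ be an interior point, and let $F(r)$ be the Euclidean energy of $u$ on $\mathcal B_r(x)$, for $r\leq R_x$. For almost every $r$, the map $\phi_r(\theta)=u(r\theta)$ satisfies $E(\phi_r)\leq r^{1-\beta}F'(r)$, and minimality gives $F(r)\leq(1+Cr)r^\beta\Fill(\phi_r)$. By Proposition \ref{prop_fill}, $F$ satisfies \eqref{ode}. Hence
\begin{equation}\label{interior}
E(u,\mathcal B_r(x))\leq C(r/R_x)^{\beta+\sigma_0}E(u,\mathcal B_{R_x}(x))\qquad(r\leq R_x),
\end{equation}
where $\sigma_0>0$ depends on $x$ only through an upper bound for $R_x^{-\beta}E(u,\mathcal B_{R_x}(x))$. In particular, $u$ is continuous in the interior.

\medskip
\textbf{Step 3. Boundedness near the boundary.}
Let $y\in\partial\tm$. In the chart at $y$, and with Euclidean energies, set
\[
F(r)=E(u,B_r^+),\qquad W(r)=\int_{S_r^+}x_m|du|^p\leq rF'(r).
\]
On $D_r$ the map $u$ equals the Lipschitz map $\tf$. Comparison with the cone of Lemma \ref{lem_cone} gives, for almost every $r$ and all $a\in(0,1/2]$,
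\begin{equation}\label{bdry1}
\beta F\leq(1+Ca^2+Cr)\,rF'-aW+Ca^{1-p}r^m .
\end{equation}
If $\beta=0$ the lemma does not apply, but then \eqref{bdry1} is trivial.

We shall use twice the following observation. If $0\leq\kappa\leq\beta+1/2$, then
\begin{equation}\label{ode2}
\kappa F\leq(1+Cr)rF'+Cr^{\beta+1}\ \text{ a.e.}\quad\Longrightarrow\quad F(r)\leq C'r^\kappa .
\end{equation}
This is Lemma \ref{lem_ode}(i) applied to $F+2Cr^{\beta+1}$.

Taking $a=r$ in \eqref{bdry1}, we get $F(r)\leq Cr^\beta$, uniformly in $y$. If $R_x<r_0$, then $\mathcal B_{R_x}(x)\subset\mathcal B_{2R_x}(y)$, where $y$ is a boundary point nearest to $x$. Also, the energy of $u$ on unit balls is uniformly bounded. It follows that $E(u,\mathcal B_{R_x}(x))\leq CR_x^\beta$ for all interior $x$. So \eqref{interior} holds with $\sigma_0$ independent of $x$, and by Morrey's theorem the oscillation of $u$ on $\mathcal B_{R_x/4}(x)$ is at most $C$.

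Let now $R=R_x\leq r_0/4$, with $y$ as above. The function $\dist(u,\tf)$ vanishes on $D_{4R}$, so Poincar\'e's inequality gives
\[
R^{-m}\int_{B_{4R}^+}\dist(u,\tf)^p\leq CR^{-\beta}\big\{F(4R)+R^m\big\}\leq C .
\]
Since $\mathcal B_{R/4}(x)\subset B_{4R}^+$, the oscillation bound yields $\dist(u(x),\tf(x))\leq C$. Together with interior continuity, this shows that $u$ is bounded on compact subsets of $\tm$.

\medskip
\textbf{Step 4. The boundary estimate.}
By equivariance we may assume that $y$ lies in a fixed compact subset of $\partial\tm$. Identify $\tn$ with $\rr^n$. By Step 3, the maps $u$ and $\tf$ send $B_{r_0}^+$ into a fixed bounded set, and on bounded sets $h$ is comparable to the Euclidean metric. Put $z=u-\tf$, so that $z$ vanishes on the equator of $S_r^+$. For every $\tau\in(0,1/2)$,
\begin{equation}\label{ehrling}
r^{1-p}\int_{S_r^+}|z|^p\leq\tau^pr\int_{S_r^+}|dz|^p+C_\tau\int_{S_r^+}x_m|dz|^p .
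\end{equation}
To see this, scale to $r=1$ and suppose that no $C_\tau$ works. We obtain maps $z_j$, vanishing on the equator and bounded in $W^{1,p}$, with $\int|z_j|^p=1$ and $\int x_m|dz_j|^p\to0$. By Rellich's theorem they subconverge to a non-zero constant with zero trace, which is absurd.

Compare $u$ on $B_r^+$ with
\[
\tf(x)+\eta(|x|/r)\,z(rx/|x|),\qquad\eta(t)=\Big(1-\frac{1-t}{\tau}\Big)_+ .
\]
This map has the same trace as $u$ and takes values in a fixed bounded set. Using \eqref{ehrling} and $|dz|\leq C(|du|+1)$, we get
\[
F\leq C\Big\{r^m+\tau r\int_{S_r^+}|dz|^p+(\tau r)^{1-p}\int_{S_r^+}|z|^p\Big\}\leq C\tau\,rF'+C_\tau(W+r^m).
\]
For a suitable fixed $\tau$, this reads
\begin{equation}\label{bdry2}
F\leq\frac{rF'}{2(\beta+1)}+C_1(W+r^m).
\end{equation}
Multiply \eqref{bdry2} by a small $t>0$ and add \eqref{bdry1} with $a=C_1t$. The terms containing $W$ cancel, and
\[
(\beta+t)F\leq\Big(1+\frac t{2(\beta+1)}+Ct^2+Cr\Big)rF'+C_t\,r^m .
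\]
Fix $t\leq1$ so small that
\[
\beta+t\geq\Big(\beta+\frac t4\Big)\Big(1+\frac t{2(\beta+1)}+Ct^2\Big).
\]
Then \eqref{ode2} gives $F(r)\leq Cr^{\beta+t/4}$, uniformly in $y$.

Let $\sigma_1=\min\{\sigma_0,t/4\}$. For $R_x\leq r\leq r_0$, the bound just proved gives
\[
E(u,\mathcal B_r(x))\leq Cr^{\beta+\sigma_1},
\]
as in Step 3, and \eqref{interior} extends this to $r\leq R_x$. By Morrey's theorem, $u$ is H\"older continuous on compact subsets of $\tm$, with a fixed exponent $\alpha_0\in(0,1)$.

\medskip
\textbf{Step 5. The gradient and the homotopy class.}
Uhlenbeck's theorem \cite{Uh} states that, for $p\geq2$, a minimizer $w:B_r\to\rr^n$ of $\int|Dw|^p$ on a Euclidean ball satisfies
\begin{equation}\label{uhl}
\sup_{B_{r/2}}|Dw|+r^\mu[Dw]_{C^{0,\mu}(B_{r/2})}\leq C\Big(r^{-m}\int_{B_r}|Dw|^p\Big)^{1/p},
\end{equation}
where $\mu>0$ and $C$ depend only on $m,n,p$.

Work in a relatively compact interior chart of $\tm$, again with $\tn\approx\rr^n$. On a small coordinate ball $B_r=B_r(x_0)$, freeze the coefficients of the energy at $(x_0,u(x_0))$. This gives a functional $E_0$, which becomes $\int|Dw|^p$ after linear changes of variables in the source and the target. So its minimizers also obey \eqref{uhl}. Let $w$ minimize $E_0$ on $B_r$ with the boundary values of $u$.

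Projection onto the convex hull of $u(\partial B_r)$ does not increase $E_0$, so $w$ takes values in this hull. Thus, along both $u$ and $w$, the true and the frozen coefficients differ by $O(r^{\alpha_0})$. The minimality of $u$ then gives $E_0(u)\leq(1+Cr^{\alpha_0})E_0(w)$. Put $\omega(r)=\int_{B_r}|Du|^p$. By the uniform convexity of $|\xi|^p$ and the Euler equation of $w$,
\[
\int_{B_r}|Du-Dw|^p\leq C\{E_0(u)-E_0(w)\}\leq Cr^{\alpha_0}\omega(r).
\]
Combining this with \eqref{uhl}, we find for $t\leq r/2$ that
\begin{align*}
\omega(t)&\leq C\big\{(t/r)^m+r^{\alpha_0}\big\}\omega(r),\\
\int_{B_t}|Du-(Du)_{B_t}|^p&\leq C\big\{(t/r)^{m+\mu p}+r^{\alpha_0}\big\}\omega(r).
\end{align*}
Iterating the first inequality gives $\omega(r)\leq C_\epsilon r^{m-\epsilon}$ for every $\epsilon>0$ \cite[Chapter III, Lemma 2.1]{Gi}. In the second, take $t=r^{1+\kappa}$ with $\kappa=\alpha_0/(m+\mu p)$, and $\epsilon=\kappa\mu p/2$. Its right-hand side is then at most $Ct^mr^{\kappa\mu p/2}$. By Campanato's criterion, $Du$ is locally H\"older continuous.

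Hence $u$ descends to a map in $C^{1,\alpha}(\inte M,N)\cap C^0(M,N)$. This map is $p$-harmonic, because its compactly supported variations lift to $\mathcal H$.

Finally, continuous equivariant maps are the sections of the bundle $(\tm\times\tn)/\pi_1(M)\to M$, whose fibre is $\rr^n$. Pull this bundle back to $M\times[0,1]$. The maps $u$ and $\tf$ define a section over $(M\times\{0,1\})\cup(\partial M\times[0,1])$. A section of a bundle with fibre $\rr^n$ over a closed subset of a compact metric space extends to the whole space \cite[Theorem 12.2]{St}. The extension projects to a homotopy relative to $\partial M$ between our map and $f$. By Step 1, the map has least energy in this class. \qed

\begin{remark}\label{rem_white}
The competitors in \cite{PV} need not be continuous. They are the maps $w\in W^{1,p}(M,N)$ with trace $f$ that have the relative $[p-1]$-homotopy type of $f$ in the sense of \cite{Wh}. These maps also lift to $\mathcal H$, so our solution minimizes among them as well.

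Indeed, extend $w$ and $f$ to an outer collar of $M$, constantly along the normals. For $p\geq2$, a $W^{1,p}$ map from a ball into $N$ has a $W^{1,p}$ lift to $\tn$, unique up to a deck transformation \cite{BC}. Hence $w$ has a lift $\tilde w$ on the extended $\tm$. On each component of the collar, $\tilde w$ is a translate of $\tf$, and we normalize it to be $\tf$ on one component. On a generic $1$-skeleton, $\tilde w$ is continuous and, since $[p-1]\geq1$, the map $w$ is homotopic to $f$ relative to the boundary. Lifting this homotopy shows that $\tilde w=\tf$ on every component. Equivariance then follows from the uniqueness of lifts.
\end{remark}

\section{The uniqueness result}\label{sec_unique}

A solution of Problem \ref{problem} is not assumed to have finite energy, so we check this first.

\begin{lemma}\label{lem_finite}
If $v\in C^1(\inte M,N)\cap C^0(M,N)$ is $p$-harmonic and $v|_{\partial M}$ is Lipschitz, then $E(v)<\infty$.
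\end{lemma}

\begin{proof}
As in Step 1, choose a Lipschitz map $f_1:M\to\rr^l$ such that $z=v-f_1$ vanishes on $\partial M$ and is so small that $|\mathcal A(dv,dv)|\,|z|\leq|dv|^2/2$. For $\delta>0$ let $\eta=(1-\delta/|z|)_+$. The map $\varphi=\eta^pz$ is admissible in \eqref{weak}. We have $d\varphi=T(dv-df_1)$, where
\[
T=\eta^pI+p\,\eta^{p-1}(1-\eta)\frac{z\otimes z}{|z|^2},\qquad\eta^pI\leq T\leq p\,\eta^{p-1}I .
\]
Therefore
\[
\frac12\int_M\eta^p|dv|^p\leq p\int_M\eta^{p-1}|dv|^{p-1}|df_1|,
\]
and H\"older's inequality gives $\|\eta\,dv\|_p\leq2p\|df_1\|_p$. Let $\delta\to0$, and note that $dv=df_1$ almost everywhere on $\{z=0\}$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Suppose that $N$ has non-positive curvature, and let $v$ be any solution. By Lemma \ref{lem_finite}, it lifts to a continuous map $u_0\in\mathcal H$ of finite energy. Let $u_1$ be the minimizer constructed above, and let $u_t$ be the geodesic homotopy from $u_0$ to $u_1$. In a Cartan--Hadamard manifold, geodesics depend smoothly on their endpoints and are preserved by isometries. So $u_t\in\mathcal H$, and $E(u_t)$ can be differentiated under the integral sign.

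At an interior point, $du_t$ maps each tangent vector to a Jacobi field. Hence $Q(t)=|du_t|^2$ satisfies
\begin{equation}\label{jacobi}
Q''\geq2|\nabla_tdu_t|^2 .
\end{equation}
Thus $Q^{p/2}$ and $E(u_t)$ are convex in $t$. The field $\partial_tu_t|_{t=0}$ descends to a continuous $W^{1,p}$ field along $v$ that vanishes on $\partial M$. It is therefore a limit, uniformly and in $W^{1,p}$, of test maps for \eqref{weak}. It follows that $E(u_t)$ has zero derivative at $t=0$. Since $E(u_1)\leq E(u_0)$, the function $E(u_t)$ is constant.

Consequently $Q^{p/2}$ is affine in $t$ at almost every point. As $p\geq2$, this makes $Q$ concave, and \eqref{jacobi} forces $\nabla_tdu_t=0$. Equivalently, $\partial_tu_t$ is parallel along $u_t$, so its length $\dist(u_0,u_1)$ is constant on $\tm$. This length vanishes on $\partial\tm$, and hence $u_0=u_1$.
\end{proof}

\begin{remark}
Outside Lemma \ref{lem_flow} and Remark \ref{rem_white}, we used only the completeness of $N$ and its geometry near the compact images of $f$ and of the solutions. If $N$ is complete with non-positive curvature, Lemma \ref{lem_flow} holds with $\chi=\dist^2(\cdot,y)$ for every $\lambda$. The same proof therefore gives a unique solution of Problem \ref{problem}, for Lipschitz boundary values, in every such target. This includes the Cartan--Hadamard targets treated in the second part of \cite{PV}.
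\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} F. Bethuel, D. Chiron, \emph{Some questions related to the lifting problem in Sobolev spaces}. Contemp. Math. \textbf{446} (2007), 125--152.

\bibitem{CL} M. Cicalese, G.P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}. Arch. Ration. Mech. Anal. \textbf{206} (2012), 617--643.

\bibitem{DS} C. De Lellis, E. Spadaro, \emph{$Q$-valued functions revisited}. Mem. Amer. Math. Soc. \textbf{211} (2011), no. 991.

\bibitem{FH} N. Fusco, J. Hutchinson, \emph{Partial regularity for minimisers of certain functionals having nonquadratic growth}. Ann. Mat. Pura Appl. \textbf{155} (1989), 1--24.

\bibitem{Gi} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Ann. of Math. Studies 105, Princeton University Press, 1983.

\bibitem{GS} M. Gromov, R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}. Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

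\bibitem{GX} C.-Y. Guo, C.-L. Xiang, \emph{Some regularity results for $p$-harmonic mappings between Riemannian manifolds}. Nonlinear Anal. \textbf{188} (2019), 405--424.

\bibitem{Ha} R. Hamilton, \emph{Harmonic maps of manifolds with boundary}. Lecture Notes in Math. 471, Springer, 1975.

\bibitem{HL} R. Hardt, F.-H. Lin, \emph{Mappings minimizing the $L^p$ norm of the gradient}. Comm. Pure Appl. Math. \textbf{40} (1987), 555--588.

\bibitem{KS} N. Korevaar, R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}. Comm. Anal. Geom. \textbf{1} (1993), 561--659.

\bibitem{Mu} O. M\"uller, \emph{A note on closed isometric embeddings}. J. Math. Anal. Appl. \textbf{349} (2009), 297--298.

\bibitem{PV} S. Pigola, G. Veronelli, \emph{On the homotopy Dirichlet problem for $p$-harmonic maps}. arXiv:1204.5430.

\bibitem{Re} E.R. Reifenberg, \emph{An epiperimetric inequality related to the analyticity of minimal surfaces}. Ann. of Math. \textbf{80} (1964), 1--14.

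\bibitem{SU} R. Schoen, K. Uhlenbeck, \emph{A regularity theory for harmonic maps}. J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem{SY} R. Schoen, S.T. Yau, \emph{Lectures on harmonic maps}. International Press, 1997.

\bibitem{So} E. Soultanis, \emph{Existence of $p$-energy minimizers in homotopy classes and lifts of Newtonian maps}. arXiv:1506.07767.

\bibitem{St} N. Steenrod, \emph{The topology of fibre bundles}. Princeton University Press, 1951.

\bibitem{Uh} K. Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}. Acta Math. \textbf{138} (1977), 219--240.

\bibitem{We} S.W. Wei, \emph{Representing homotopy groups and spaces of maps by $p$-harmonic maps}. Indiana Univ. Math. J. \textbf{47} (1998), 625--670.

\bibitem{WY} S.W. Wei, C.-M. Yau, \emph{Regularity of $p$-energy minimizing maps and $p$-superstrongly unstable indices}. J. Geom. Anal. \textbf{4} (1994), 247--272.

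\bibitem{Wh} B. White, \emph{Homotopy classes in Sobolev spaces and the existence of energy minimizing maps}. Acta Math. \textbf{160} (1988), 1--17.

\end{thebibliography}

\end{document}
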